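\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sign}{\mathrm{Sign}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\DeclareMathOperator{\lead}{lt}

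\begin{document}

\title[Higher difference equations and deformed quantum Toda]
{Higher difference equations for spin $q$-Whittaker polynomials
and the spectrum of deformed quantum Toda}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mucciconi and Petrov found two $q$-difference operators that act on the spin
$q$-Whittaker polynomial $\F_\lambda(x_1,\dots,x_N)$ by $q^{\lambda_N}$ and
$q^{-\lambda_1}$, and asked whether higher ones exist. We extend their two
eigenrelations to $N$ explicit equations
$\fA_k\F_\lambda=q^{\lambda_k}\fB_k\F_\lambda$, one for each part of $\lambda$.
For spin $s$ with $s^2\ne0,q$, these equations characterize the polynomials, and
they imply that every ordinary $q$-difference eigenoperator is a polynomial in the
two known ones. A full commuting family of Macdonald type does exist once the
operators may also shift inhomogeneity parameters.

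As $q\to1$ we obtain $N$ difference equations for the spin Whittaker functions.
We also prove that the spin Whittaker transform is unitary for every $S>0$. This
establishes the orthogonality conjectured by Mucciconi and Petrov and gives a
spectral decomposition of their deformed quantum Toda Hamiltonian.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

The $q$-Whittaker polynomials in $N$ variables are the joint eigenfunctions of $N$
commuting $q$-difference operators, whose eigenvalues determine the label $\lambda$
\cite[Ch.~VI]{Mac95}. Borodin and Wheeler \cite{BW21} deformed these polynomials by
a spin parameter $s$, and one eigenoperator for the deformation was found in
\cite{BMP21}. Mucciconi and Petrov \cite{MP22} introduced a modified family
$\F_\lambda$ and proved that
\begin{equation}\label{eq:MP}
\fD_1\F_\lambda=q^{\lambda_N}\F_\lambda,\qquad
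\overline{\fD}_1\F_\lambda=q^{-\lambda_1}\F_\lambda .
\end{equation}
Here $T_i$ is the shift $x_i\mapsto qx_i$, and
\[
\fD_1=\sum_{i=1}^N\prod_{j\ne i}\frac{1+sx_i}{1-x_i/x_j}\,T_i,\qquad
\overline{\fD}_1=\sum_{i=1}^N\prod_{j\ne i}\frac{1+s/x_i}{1-x_j/x_i}\,T_i^{-1}.
\]
They also showed that the $q\to1$ limits of the $\F_\lambda$, the spin Whittaker
functions, are eigenfunctions of a deformed quantum Toda Hamiltonian. They left open
the existence of higher $q$-difference eigenoperators \cite[\S3.3]{MP22}, and
conjectured orthogonality relations at both levels \cite[\S\S10.1, 10.5]{MP22}.

The later work closest to ours is the following.
\begin{itemize}
\item Borodin and Korotkikh \cite{BK24} replaced $s$ by two sequences of
parameters. Korotkikh \cite{Kor24} characterized the resulting polynomials by
vanishing conditions.
\item Mucciconi \cite{Muc25} extended \eqref{eq:MP} to the inhomogeneous
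polynomials and proved their torus orthogonality. His eigenrelations still involve
only $\lambda_1$ and $\lambda_N$, and his passage to spin Whittaker functions is
formal.
\item Vasilev \cite{Vas26} included the deformed Toda Hamiltonian in a commuting
family of differential operators, using a Lax matrix.
\end{itemize}
We give difference equations for all the remaining parts
$\lambda_2,\dots,\lambda_{N-1}$, answer the question on higher eigenoperators, and
prove the Plancherel theorem for the spin Whittaker functions.

\subsection{A complete system of difference equations}

Let $0<|s|<1$. For $1\le k\le N$ put
\[
\fW_{k,r}=\sum_{\substack{I\subseteq\{1,\dots,N\}\\|I|=r}}\
\prod_{i\in I}(1+sx_i)^{k-1}\prod_{j\notin I}\Bigl(1+\frac{s}{qx_j}\Bigr)^{N-k}
\prod_{i\in I,\,j\notin I}\frac1{1-x_i/x_j}\ \prod_{i\in I}T_i,
\]
and let $\fA_k=\fW_{k,N-k+1}$ and $\fB_k=\fW_{k,N-k}$.

\begin{theorem}\label{thm:A}
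For all $\lambda=(\lambda_1\ge\dots\ge\lambda_N\ge0)$,
\begin{equation}\label{eq:GEVP}
\fA_k\F_\lambda=q^{\lambda_k}\,\fB_k\F_\lambda,\qquad k=1,\dots,N.
\end{equation}
Conversely, let $s^2\ne q$. A symmetric polynomial $G$ with $\fA_kG=z_k\fB_kG$ for
all $k$, where the $z_k$ are constants, is a multiple of some $\F_\lambda$.
\end{theorem}

The cases $k=N$ and $k=1$ are exactly \eqref{eq:MP}. Indeed, with
$T=T_1\cdots T_N$,
\begin{equation}\label{eq:ends}
\fA_N=\fD_1,\qquad \fB_N=1,\qquad \fA_1=T,\qquad \fB_1=T\,\overline{\fD}_1 .
\end{equation}
For $1<k<N$ both sides of \eqref{eq:GEVP} carry a nontrivial operator. The next
result shows that no ordinary eigenrelation can replace these equations.

\begin{theorem}\label{thm:B}
Let $s^2\neq q$. A $q$-difference operator with rational coefficients has all the
$\F_\lambda$ as eigenfunctions if and only if it is a polynomial in $\fD_1$ and
$\overline{\fD}_1$.
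\end{theorem}

Both theorems are proved for the inhomogeneous polynomials, and this generality
explains \eqref{eq:GEVP}. The operators $\fA_k$ and $\fB_k$ send $\F_\lambda$ to
multiples of one and the same polynomial with shifted parameters
(Theorem~\ref{thm:shift}). Undoing the shift produces $N$ commuting operators with
the $q$-Whittaker eigenvalues $q^{\lambda_{N-r+1}+\dots+\lambda_N}$
(Corollary~\ref{cor:commuting}).

\subsection{Spin Whittaker functions and deformed quantum Toda}

We write the spin Whittaker functions of \cite{MP22} as $\f_X(y)$. Here
$X\in\mathbb C^N$, and $y_j=\log L_j$ in terms of the variables $L_j$ of that paper.
They depend on $S>0$ and live on the closure of
$\cC=\{y\in\mathbb R^N:y_1>\dots>y_N\}$. The limit of \eqref{eq:GEVP} is a system of
$N$ difference equations in $X$ with eigenvalues $e^{-y_1},\dots,e^{-y_N}$
(Theorem~\ref{thm:C}).

In these variables the deformed Toda Hamiltonian is
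\[
\mathscr H=-\frac12\sum_{i=1}^N\partial_{y_i}^2
+\sum_{i<j}e^{y_j-y_i}(S-\partial_{y_i})(S+\partial_{y_j}).
\]
Define a weight on $\cC$ and a measure on $\mathbb R^N$ by
\[
w(y)=\prod_{j=1}^{N-1}\bigl(1-e^{y_{j+1}-y_j}\bigr)^{2S-1},\qquad
\fM(dt)=\frac{1}{N!\,(2\pi)^N}\prod_{i\ne j}
\frac{\Gamma(S+\ii t_i)\Gamma(S-\ii t_i)}{\Gamma(2S)\Gamma(\ii t_i-\ii t_j)}\,dt .
\]

\begin{theorem}\label{thm:D}
For every $S>0$, the transform
\[
(\cU\phi)(t)=\int_{\cC}\phi(y)\,\f_{\ii t}(y)\,w(y)\,dy,\qquad
\phi\in C_c^\infty(\cC),
\]
extends to a unitary map from $L^2(\cC,w\,dy)$ onto the space
$L^2_{\rm sym}(\mathbb R^N,\fM)$ of symmetric square integrable functions. The
operator $\cU^{-1}\bigl(\frac12\sum t_i^2\bigr)\cU$ is a self-adjoint extension of
$\mathscr H|_{C_c^\infty(\cC)}$, with purely absolutely continuous spectrum
$[0,\infty)$.
\end{theorem}

The identity $\cU^*\cU=1$ is the relation
$\int\f_{\ii t}(y)\f_{-\ii t}(y')\,\fM(dt)=w(y)^{-1}\delta(y-y')$ conjectured in
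\cite[\S10.5]{MP22}. The identity $\cU\cU^*=1$ is the dual orthogonality in $t$.

\begin{remark}
Derkachov, Kozlowski and Manashov \cite{DKM21} used Gustafson integrals to prove
unitarity of the separation of variables transforms for $\mathrm{SL}(2,\mathbb R)$
spin chains, on Bergman spaces with spins greater than $\frac12$. Their spectral
measures have the same shape as $\fM$, and for $S>\frac12$ it may well be possible
to deduce Theorem~\ref{thm:D} from their work. Our argument is different and covers
all $S>0$.
\end{remark}

\subsection{Outline}

Section~\ref{sec:poly} realizes the $\F_\lambda$ as a basis dual to ordered shuffle
products. Section~\ref{sec:ops} proves Theorems~\ref{thm:A} and~\ref{thm:B}, and
Section~\ref{sec:limit} treats the limit $q\to1$. These three sections rely only on
classical facts. Section~\ref{sec:toda} proves Theorem~\ref{thm:D}, using results
of \cite{MP22,Muc25} that are stated there. Section~\ref{sec:open} lists the cases
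left open.

\subsection{Notation}

Throughout, $0<q<1$, and $N\ge2$ except at the base of an induction. We write
$(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$,
$\qbin nj=\frac{(q;q)_n}{(q;q)_j(q;q)_{n-j}}$ and
$\Gamma_q(p)=(1-q)^{1-p}(q;q)_\infty/(q^p;q)_\infty$. The set of integer vectors
$\lambda_1\ge\dots\ge\lambda_N\ge0$ is $\Sign_N$, and $|\lambda|=\sum\lambda_i$. The
relation $\mu\prec\lambda$ means $\lambda_{i+1}\le\mu_i\le\lambda_i$ for all $i<N$.
For $I\subseteq\{1,\dots,N\}$ we set
\[
T_I=\prod_{i\in I}T_i,\qquad c_I=\prod_{i\in I,\,j\notin I}\frac1{1-x_i/x_j}.
\]
Section numbers in \cite{MP22} refer to the arXiv version.

\section{Spin \texorpdfstring{$q$}{q}-Whittaker polynomials and shuffle products}
\label{sec:poly}

\subsection{Inhomogeneous polynomials}

Fix complex parameters $a=(a_1,\dots,a_{N-1})$ and $b=(b_1,\dots,b_{N-1})$, and put
$a_N=b_0=0$. Call them \emph{admissible} if $a_jb_i\notin\{1,q^{-1},q^{-2},\dots\}$
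for all $i\le j$. Call them \emph{regular} if, in addition, $a_jb_i\ne q$ for all
$i<j$. Parameters are always assumed admissible. Write $a'=(a_2,\dots,a_{N-1})$ and
$b'=(b_1,\dots,b_{N-2})$.

\begin{definition}[\cite{BK24}, in the form of \cite{Muc25}]\label{def:F}
For $N=1$ let $\F_\lambda=x_1^{\lambda_1}$. For $N\ge2$ let
\begin{gather*}
\F_\lambda(x_1,\dots,x_N\mid a,b)=\sum_{\mu\prec\lambda}
\F_\mu(x_1,\dots,x_{N-1}\mid a',b')\,\F_{\lambda/\mu}(x_N),\\
\F_{\lambda/\mu}(x)=x^{|\lambda|-|\mu|}\prod_{l=1}^{N-1}
\qbin{\lambda_l-\lambda_{l+1}}{\lambda_l-\mu_l}
\frac{(a_l/x;q)_{\lambda_l-\mu_l}(b_lx;q)_{\mu_l-\lambda_{l+1}}}
{(a_lb_l;q)_{\lambda_l-\lambda_{l+1}}}.
\end{gather*}
\end{definition}

The polynomials of \cite{MP22} correspond to $a_l=b_l=-s$ for $1\le l\le N-1$. The
definition also makes sense when $\lambda$ has negative parts, and
\begin{equation}\label{eq:det}
\F_{\lambda+(1,\dots,1)}=x_1\cdots x_N\,\F_\lambda .
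\end{equation}

\subsection{A binomial formula}

For symmetric polynomials $\Phi,\Psi$ in $j$ and $m-j$ variables, consider the
shuffle product of Feigin--Odesskii type \cite{FO89}
\[
(\Phi*\Psi)(u_1,\dots,u_m)=\sum_{|J|=j}\Phi(u_J)\Psi(u_{J^c})
\prod_{i\in J,\,l\notin J}\frac{u_l-qu_i}{u_l-u_i}.
\]
The result is a symmetric polynomial, and the product is associative. If $\Phi$ and
$\Psi$ have degree at most $N$ in each variable, then so does $\Phi*\Psi$. For a
polynomial $p(u)$ write $p^{\otimes m}=p(u_1)\cdots p(u_m)$. Then
\begin{equation}\label{eq:merge}
(p^{\otimes j}\Phi)*(p^{\otimes(m-j)}\Psi)=p^{\otimes m}(\Phi*\Psi),\qquad
p^{\otimes j}*p^{\otimes(m-j)}=\qbin mj\,p^{\otimes m}.
\end{equation}
The first identity is clear, and the second follows from \cite[III.(1.4)]{Mac95}.

The next lemma is a form of the noncommutative binomial theorem of Rosengren
\cite{Ros00} and Povolotsky \cite{Pov13}.

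\begin{lemma}\label{lem:binomial}
For scalars $a,b,x$ with $(ab;q)_m\neq0$,
\[
(u-x)^{\otimes m}=\sum_{j=0}^m(-x)^j\frac{(a/x;q)_j(bx;q)_{m-j}}{(ab;q)_m}\,
(1-bu)^{\otimes j}*(u-a)^{\otimes(m-j)}.
\]
\end{lemma}

\begin{proof}
We may take $a,b,x$ generic. Both sides are linear combinations of elementary
symmetric polynomials in $u$, so it suffices to compare them at $u_i=zq^{i-1}$. At
this point only the subset $J=\{m-j+1,\dots,m\}$ contributes to the $j$-th shuffle
product. By \eqref{eq:merge}, its cross factor is $\qbin mj$. With $n=m-j$, the
right side becomes
\[
(-x)^m\frac{(a/x;q)_m(bz;q)_m}{(ab;q)_m}\sum_{n=0}^m
\frac{(q^{-m};q)_n(z/a;q)_n(bx;q)_n}{(q;q)_n(bz;q)_n(q^{1-m}x/a;q)_n}\,q^n .
\]
By the $q$-Pfaff--Saalsch\"utz formula \cite[(II.12)]{GR04} this equals
$(-x)^m(z/x;q)_m$, which is the left side.
\end{proof}

\subsection{Dual bases}

Let $V_m$ be the space of symmetric polynomials in $x_1,\dots,x_N$ of degree at most
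$m$ in each variable. Let $V_m'$ be the space of symmetric polynomials in
$u_1,\dots,u_m$ of degree at most $N$ in each variable. Both have dimension
$\binom{N+m}{N}$. Put $P_x(u)=\prod_{i=1}^N(u-x_i)$. By the dual Cauchy identity for
Schur polynomials, the tensor $P_x^{\otimes m}\in V_m\otimes V_m'$ has full rank.
Hence there is a unique perfect pairing of $V_m$ with $V'_m$ such that
\begin{equation}\label{eq:pairing}
\langle G,P_x^{\otimes m}\rangle=G(x)\qquad(G\in V_m,\ x\in\mathbb C^N).
\end{equation}
For $0\le l\le N$ and $\lambda\in\Sign_N$ with $\lambda_1\le m$, define
\begin{gather*}
p_l(u)=\prod_{j=1}^{l-1}(1-b_ju)\prod_{j=l+1}^{N}(u-a_j),\qquad
\kappa_\lambda=(-1)^{|\lambda|}\prod_{l=1}^{N-1}(a_lb_l;q)_{\lambda_l-\lambda_{l+1}},\\
H_\lambda=p_N^{\otimes\lambda_N}*p_{N-1}^{\otimes(\lambda_{N-1}-\lambda_N)}*\dots*
p_1^{\otimes(\lambda_1-\lambda_2)}*p_0^{\otimes(m-\lambda_1)}\in V_m'.
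\end{gather*}
Up to normalization, $H_\lambda$ is a spin Hall--Littlewood function with its
denominators cleared. The following statement is thus a version of the known dual
Cauchy identity \cite{BW21,MP22,BK24,Muc25}. We include a short proof in our
conventions.

\begin{proposition}\label{prop:dual}
We have $P_x^{\otimes m}=\sum_{\lambda_1\le m}\kappa_\lambda\F_\lambda(x)H_\lambda$.
The families $\{\kappa_\lambda\F_\lambda\}$ and $\{H_\lambda\}$, $\lambda_1\le m$,
are dual bases of $V_m$ and $V'_m$. In particular,
$\{\F_\lambda\}_{\lambda\in\Sign_N}$ is a basis of the symmetric polynomials.
\end{proposition}

\begin{proof}
For $N=1$ the expansion is Lemma~\ref{lem:binomial} with $a=b=0$. Assume it for
$N-1$ variables and parameters $(a',b')$, and denote the corresponding objects by
$p'_l,\kappa'_\mu,H'_\mu$. Observe that
\[
p_{l+1}=(1-b_lu)\,p_l',\qquad p_l=(u-a_{l+1})\,p_l'\qquad(0\le l\le N-1).
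\]
Set $\mu_0=m$ and $\mu_N=0$. Multiplying $H'_\mu$ by $(u-x_N)^{\otimes m}$ replaces
each $p'_l$ by $(u-x_N)p'_l$. By Lemma~\ref{lem:binomial} with parameters
$(a_{l+1},b_l)$, the factor with index $l$ becomes
\[
\sum_{\lambda_{l+1}=\mu_{l+1}}^{\mu_l}(-x_N)^{\lambda_{l+1}-\mu_{l+1}}
\frac{(a_{l+1}/x_N;q)_{\lambda_{l+1}-\mu_{l+1}}(b_lx_N;q)_{\mu_l-\lambda_{l+1}}}
{(a_{l+1}b_l;q)_{\mu_l-\mu_{l+1}}}\;
p_{l+1}^{\otimes(\lambda_{l+1}-\mu_{l+1})}*p_l^{\otimes(\mu_l-\lambda_{l+1})}.
\]
In the product over $l=N-1,\dots,0$, the $p_l$ already appear in decreasing order.
Merge neighbouring powers by \eqref{eq:merge}. Since $a_N=b_0=0$, we obtain
\[
(u-x_N)^{\otimes m}\kappa'_\mu H'_\mu=
\sum_{\lambda\succ\mu,\ \lambda_1\le m}\kappa_\lambda\F_{\lambda/\mu}(x_N)H_\lambda,
\]
which completes the induction.

We have written a tensor of rank $\binom{N+m}N$ as a sum of exactly that many
products. Therefore its left and right factors are bases of $V_m$ and $V_m'$, and
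they are dual by \eqref{eq:pairing}.
\end{proof}

\section{Difference operators}\label{sec:ops}

\subsection{Operators shifting the parameters}

\begin{definition}
For $1\le k\le N$ let
\begin{gather*}
\alpha_k(x)=\prod_{l=k}^{N-1}\Bigl(1-\frac{a_l}{qx}\Bigr),\qquad
\beta_k(x)=\prod_{l=1}^{k-1}(1-b_lx),\qquad
\rho_k=\prod_{1\le i<k\le j<N}\Bigl(1-\frac{a_jb_i}q\Bigr),\\
\fW_{k,r}=\sum_{|I|=r}c_I\prod_{i\in I}\beta_k(x_i)\prod_{j\notin I}\alpha_k(x_j)\ T_I,
\qquad \fA_k=\fW_{k,N-k+1},\qquad\fB_k=\fW_{k,N-k}.
\end{gather*}
Define $\fD_1$ and $\overline{\fD}_1$ by \eqref{eq:ends}. Let $\Theta_k$ be the
substitution $(a_l,b_l)\mapsto(a_l/q,\,qb_l)$ for all $l\ge k$.
\end{definition}

The substitution $\Theta_k$ fixes each product $a_lb_l$, and hence fixes
$\kappa_\lambda$. If the parameters are regular, then their image under $\Theta_k$
is admissible and $\rho_k\ne0$.

\begin{theorem}\label{thm:shift}
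For regular parameters, $1\le k\le N$ and $r\in\{N-k,N-k+1\}$,
\begin{equation}\label{eq:shift}
\fW_{k,r}\F_\lambda=\rho_k\,q^{\lambda_{N-r+1}+\dots+\lambda_N}\,\Theta_k\F_\lambda
\qquad(\lambda\in\Sign_N).
\end{equation}
\end{theorem}

We will compute the transpose of $\fW_{k,r}$ on the products $\Theta_kH_\lambda$,
one factor at a time. The necessary lemmas involve the first order operators
\[
M[\psi]=\sum_{i=1}^N\frac{\psi(x_i)}{\prod_{j\ne i}(1-x_i/x_j)}\,T_i,\qquad
\overline M[\psi]=\sum_{i=1}^N\frac{\psi(x_i)}{\prod_{j\ne i}(1-x_j/x_i)}\,T_i^{-1}.
\]

\subsection{Exchange relations}

For $\deg p\le N$, let $L_p,R_p\colon V_m\to V_{m-1}$ be the transposes of
$\Phi\mapsto p*\Phi$ and $\Phi\mapsto\Phi*p$, respectively. Denote the coefficient
of $u^N$ in $p$ by $p^{[N]}$.

\begin{lemma}\label{lem:LR}
On $V_m$ we have
\begin{align*}
(1-q)L_p&=\frac{(-1)^N}{x_1\cdots x_N}\bigl(p(0)-M[p]\bigr)&&\text{if }p^{[N]}=0,\\
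(1-q)R_p&=p^{[N]}-q^m\,\overline M[x^{-N}p(x)]&&\text{if }p(0)=0.
\end{align*}
\end{lemma}

\begin{proof}
Expand $\prod_l\frac{u_l-qx}{u_l-x}$ and $\prod_l\frac{qu_l-x}{u_l-x}$ in partial
fractions in $x$. Their values at $x=0$ are $1$ and $q^m$, and we find
\begin{align*}
(u-qx)^{\otimes m}-(u-x)^{\otimes m}&=(1-q)x\cdot\bigl(1*(u-x)^{\otimes(m-1)}\bigr),\\
q^m\bigl((u-x)^{\otimes m}-(u-x/q)^{\otimes m}\bigr)
&=(1-q)x\cdot\bigl((u-x)^{\otimes(m-1)}*1\bigr).
\end{align*}
Here $1$ is the constant polynomial in one variable. Write $P=P_x$ and
$P_i=P/(u-x_i)$. Taking $x=x_i$ and multiplying by $P_i^{\otimes m}$ gives
\[
P_i*P^{\otimes(m-1)}=\frac{(T_i-1)P^{\otimes m}}{(1-q)x_i},\qquad
P^{\otimes(m-1)}*P_i=\frac{q^m(1-T_i^{-1})P^{\otimes m}}{(1-q)x_i}.
\]
Lagrange interpolation gives $p=p^{[N]}P+\sum_i\frac{p(x_i)}{P'(x_i)}P_i$. Put
$\gamma_i=\frac{p(x_i)}{x_iP'(x_i)}$. By \eqref{eq:merge} and \eqref{eq:pairing},
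\begin{align*}
(1-q)L_p&=(1-q^m)p^{[N]}+\sum_i\gamma_i(T_i-1),\\
(1-q)R_p&=(1-q^m)p^{[N]}+q^m\sum_i\gamma_i(1-T_i^{-1}).
\end{align*}
The residue theorem gives $\sum_i\gamma_i=p^{[N]}-p(0)/P(0)$. It remains to note that
\[
x_iP'(x_i)=-P(0)\prod_{j\ne i}(1-x_i/x_j)=x_i^N\prod_{j\ne i}(1-x_j/x_i).\qedhere
\]
\end{proof}

Let $W_r=\sum_{|I|=r}c_IT_I$ be the usual $q$-Whittaker operator. The next lemma
comes from the quantum $Q$-system relations of Di Francesco and Kedem \cite{DFK18}.
We prove the case that we need.

\begin{lemma}\label{lem:Q}
For $0\le r\le N$ and $d\in\mathbb Z$,
\[
q^dM[x^d]\,W_r=W_r\,M[x^d]\quad(|d|\le r),\qquad
\overline M[x^d]\,W_r=W_r\,\overline M[x^d]\quad(|d|\le N-r).
\]
\end{lemma}

\begin{proof}
Consider the first relation. For $i\in I$, the coefficients of $T_iT_I$ on the two
sides agree, because
\[
\frac{T_i(c_I)}{c_I}=\prod_{j\notin I}\frac{x_j-x_i}{x_j-qx_i}
=\frac{T_I(c_{\{i\}})}{c_{\{i\}}}.
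\]
The remaining shifts are $T_J$ with $|J|=r+1$. After division by $q^{r+d}c_J$,
equality of their coefficients reads
\[
\sum_{i\in J}x_i^d\prod_{j\in J\setminus i}\frac{x_ix_j}{(x_i-x_j)(x_j-qx_i)}
=q^{-d}\sum_{i\in J}x_i^d\prod_{j\in J\setminus i}\frac{x_ix_j}{(x_i-x_j)(qx_j-x_i)}.
\]
The difference of the two sides is $1-q$ times the sum of the residues of
\[
z^{d-1}\prod_{j\in J}\frac{zx_j}{(z-x_j)(x_j-qz)}\,dz
\]
at the points $x_i$ and $x_i/q$. For $|d|\le r$ this form is regular at $0$ and
$\infty$, so the sum vanishes.

Now take the first relation with $(N-r,-d)$ in place of $(r,d)$, and invert all the
variables. This turns $M[x^{-d}]$ into $\overline M[x^d]$ and $W_{N-r}$ into
$W_rT^{-1}$. Since $T^{-1}\overline M[x^d]=q^{-d}\overline M[x^d]T^{-1}$, the second
relation follows.
\end{proof}

We will twice use the function
\begin{equation}\label{eq:g}
g_k(x)=\prod_{l=1}^{k-1}\frac1{(b_lx;q)_\infty}\prod_{l=k}^{N-1}\frac1{(a_l/x;q)_\infty},
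\qquad\text{for which}\qquad\frac{g_k(qx)}{g_k(x)}=\frac{\beta_k(x)}{\alpha_k(x)}.
\end{equation}

\begin{lemma}\label{lem:intertwine}
Let $r\in\{N-k,N-k+1\}$, $\fW=\fW_{k,r}$ and $\hat p_l=\Theta_kp_l$. Then $\fW$
preserves every $V_m$, and $\fW1=\rho_k$. Moreover, on $V_m$,
\begin{equation}\label{eq:intertwine}
L_{\hat p_l}\fW=q^{r-N+l}\,\fW L_{p_l}\quad(l\ge k),\qquad
R_{\hat p_l}\fW=\fW R_{p_l}\quad(l<k).
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $k$ from $\alpha_k,\beta_k,g_k$. For $G\in V_m$, the function
$\fW G$ is symmetric, so its simple poles at $x_i=x_j$ cancel. It has no pole at
$x_j=0$, because $c_I$ contains $x_j^r$ for $j\notin I$, and $r\ge N-k$. The
coefficients of $\fW$ are bounded as any one variable tends to infinity, because
$k-1\le N-r$. Thus $\fW G\in V_m$.

In particular $\fW1$ is a constant, and it suffices to compute it for generic
parameters. If $r=N-k$, set $x_i=a_i/q$ for $k\le i<N$. Only $I=\{k,\dots,N-1\}$
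survives, and it contributes $\prod_{k\le i<N}\beta(a_i/q)=\rho_k$. If $r=N-k+1$,
set $x_j=1/b_j$ for $j<k$. Only $I=\{k,\dots,N\}$ survives, and it contributes
$\prod_{j<k}\alpha(1/b_j)=\rho_k$.

Let $\mathbf g=\prod_ig(x_i)$ and $\tilde{\mathbf g}=\prod_ig(x_i)/\alpha(x_i)$.
By \eqref{eq:g} we have $\fW=\tilde{\mathbf g}^{-1}W_r\,\mathbf g$ and
\begin{align*}
\mathbf gM[\psi]\mathbf g^{-1}&=M\Bigl[\psi(x)\frac{\alpha(x)}{\beta(x)}\Bigr],&
\tilde{\mathbf g}M[\psi]\tilde{\mathbf g}^{-1}&=M\Bigl[\psi(x)\frac{\alpha(qx)}{\beta(x)}\Bigr],\\
\mathbf g\overline M[\psi]\mathbf g^{-1}&=\overline M\Bigl[\psi(x)\frac{\beta(x/q)}{\alpha(x/q)}\Bigr],&
\tilde{\mathbf g}\overline M[\psi]\tilde{\mathbf g}^{-1}&=\overline M\Bigl[\psi(x)\frac{\beta(x/q)}{\alpha(x)}\Bigr].
\end{align*}

Suppose $l\ge k$. Then $p_l(x)=\beta(x)f(x)$ and $\hat p_l(x)=q^{l-N}\beta(x)f(qx)$
for a polynomial $f$ of degree at most $N-k$. The exponents of the Laurent
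polynomial $\alpha f$ lie in $[-r,r]$. So Lemma~\ref{lem:Q} gives
$M[\alpha(qx)f(qx)]W_r=W_rM[\alpha f]$, that is,
\[
M[\hat p_l]\,\fW=q^{l-N}\,\fW\,M[p_l].
\]
We also have $\hat p_l(0)=q^{l-N}p_l(0)$ and
$(x_1\cdots x_N)^{-1}\fW=q^r\fW(x_1\cdots x_N)^{-1}$. Lemma~\ref{lem:LR} now yields
the first relation in \eqref{eq:intertwine}.

Suppose $l<k$. Then $x^{-N}p_l(x)=\alpha(x/q)h(x)$ and
$x^{-N}\hat p_l(x)=\alpha(x)h(x)$, where $h$ is a polynomial in $1/x$ of degree at
most $k-1$. The exponents of $\beta(x/q)h(x)$ lie in $[r-N,N-r]$, so
$\overline M[\beta(x/q)h(x)]$ commutes with $W_r$. Equivalently,
\[
\overline M[x^{-N}\hat p_l]\,\fW=\fW\,\overline M[x^{-N}p_l].
\]
The polynomials $p_l$ and $\hat p_l$ vanish at $0$ and have the same coefficient of
$u^N$. Lemma~\ref{lem:LR} yields the second relation.
\end{proof}

\subsection{Eigenrelations}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
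Let $\fW^t$ be the transpose of $\fW$ on the spaces $V_m'$. By \eqref{eq:intertwine},
\[
\fW^t(\hat p_l*\Phi)=q^{r-N+l}\,p_l*\fW^t\Phi\quad(l\ge k),\qquad
\fW^t(\Phi*\hat p_l)=(\fW^t\Phi)*p_l\quad(l<k).
\]
By \eqref{eq:merge}, $H_\mu$ is a shuffle product of $m$ polynomials $p_l$ with
weakly decreasing indices, times a constant independent of $a,b$. In
$\Theta_kH_\mu$, remove the factors with $l\ge k$ from the left and those with $l<k$
from the right, and then use $\fW^t1=\rho_k$ on $V_0'$. With $\mu_{N+1}=0$, the total
exponent of $q$ is
\[
\sum_{l=k}^N(r-N+l)(\mu_l-\mu_{l+1})=\mu_{N-r+1}+\dots+\mu_N,
\]
because $r-N+k\in\{0,1\}$. Hence
$\fW^t(\Theta_kH_\mu)=\rho_kq^{\mu_{N-r+1}+\dots+\mu_N}H_\mu$ whenever $\mu_1\le m$.
Take $m\ge\lambda_1$ and pass to the dual bases of Proposition~\ref{prop:dual}, for
the original and the shifted parameters. Since
$\Theta_k\kappa_\lambda=\kappa_\lambda$, we obtain \eqref{eq:shift}.
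\end{proof}

Theorem~\ref{thm:A} is the homogeneous case of the following statement.

\begin{corollary}\label{cor:GEVP}
The equations \eqref{eq:GEVP} hold for all admissible parameters. For regular
parameters, every symmetric polynomial solution of a system $\fA_kG=z_k\fB_kG$,
$1\le k\le N$, is a multiple of some $\F_\lambda$.
\end{corollary}

\begin{proof}
For regular parameters, compare the two cases of \eqref{eq:shift}. The admissible
case follows by continuity. Now let $G=\sum_\lambda\gamma_\lambda\F_\lambda$. Then
\[
(\fA_k-z_k\fB_k)G=\rho_k\sum_\lambda\gamma_\lambda\,
q^{\lambda_{k+1}+\dots+\lambda_N}(q^{\lambda_k}-z_k)\,\Theta_k\F_\lambda .
\]
The $\Theta_k\F_\lambda$ are linearly independent. So for a solution $G$,
$\gamma_\lambda\ne0$ forces $q^{\lambda_k}=z_k$ for all $k$, and this determines
$\lambda$.
\end{proof}

\begin{corollary}\label{cor:commuting}
On symmetric polynomials with coefficients in the field $\mathbb C(a,b)$, put
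$\fD_r=\Theta_k^{-1}\circ\rho_k^{-1}\fA_k$, where $k=N-r+1$. The operators
$\fD_1,\dots,\fD_N$ commute, and
$\fD_r\F_\lambda=q^{\lambda_{N-r+1}+\dots+\lambda_N}\F_\lambda$.
\end{corollary}

\begin{proof}
By \eqref{eq:shift},
$\fD_r(\gamma\F_\lambda)=q^{\lambda_{N-r+1}+\dots+\lambda_N}(\Theta_k^{-1}\gamma)\F_\lambda$
for $\gamma\in\mathbb C(a,b)$. The $\F_\lambda$ form a basis, and the $\Theta_k$
commute.
\end{proof}

\subsection{Classification of eigenoperators}

Let $\mathcal R$ be the ring of $q$-difference operators, that is, of finite sums
$\sum_{\nu\in\mathbb Z^N}d_\nu(x)T^\nu$ with $d_\nu\in\mathbb C(x_1,\dots,x_N)$ and
$T^\nu=\prod T_i^{\nu_i}$. It is an iterated skew Laurent polynomial ring over a
field, hence a Noetherian domain. In particular it has the Ore property: any two
nonzero elements have a nonzero common left multiple.

\begin{lemma}\label{lem:separate}
If $D\in\mathcal R$ maps symmetric polynomials to polynomials, then no coefficient
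of $D$ has a pole along a hyperplane $x_k=\xi$ with $\xi\ne0$. If $D$ annihilates
all symmetric polynomials, then $D=0$.
\end{lemma}

\begin{proof}
Let $x^\circ$ have nonzero coordinates, with $x_i^\circ/x_j^\circ\notin q^{\mathbb Z}$
for $i\ne j$. Such points are dense in each of the hyperplanes in question. The
points $q^\nu x^\circ$ lie in distinct orbits of the symmetric group. So there are
symmetric polynomials $G_\mu$ with $G_\mu(q^\nu x^\circ)=\delta_{\mu\nu}$ for all
$\mu,\nu$ in the support of $D$. The linear system
$\sum_\nu d_\nu(x)G_\mu(q^\nu x)=(DG_\mu)(x)$ for the $d_\nu$ is invertible near
$x^\circ$. Both claims follow.
\end{proof}

Theorem~\ref{thm:B} is the homogeneous case of the next result.

\begin{theorem}\label{thm:classification}
Let the parameters be regular, with $a_{N-1}b_1\ne0$. The operators in $\mathcal R$
that have all the $\F_\lambda$, $\lambda\in\Sign_N$, as eigenfunctions form the
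algebra $\mathbb C[\fD_1,\overline{\fD}_1]$.
\end{theorem}

\begin{proof}
By \eqref{eq:ends} and Corollary~\ref{cor:GEVP}, $\fD_1$ and $\overline{\fD}_1$ are
eigenoperators. They commute by Lemma~\ref{lem:separate}. Let $D\neq0$ be any
eigenoperator.

Choose rationally independent numbers $\theta_1<\dots<\theta_N$ with
$\theta_1<0<\theta_N$. For nonzero $C\in\mathcal R$, let $\lead(C)$ be its nonzero
term with the largest value of $\theta\cdot\nu$. Nonzero monomials $d(x)T^\nu$ form
a group, and $\lead(CC')=\lead(C)\lead(C')$.

\smallskip\noindent\emph{Step 1: a commutation relation.}
Fix $k$, and choose nonzero $C,C'\in\mathcal R$ with $C\fB_kD=C'\fB_k$. Since
$D\F_\lambda$ is a multiple of $\F_\lambda$, equation \eqref{eq:GEVP} gives
\[
C\fA_kD\F_\lambda=q^{\lambda_k}C\fB_kD\F_\lambda
=q^{\lambda_k}C'\fB_k\F_\lambda=C'\fA_k\F_\lambda .
\]
By Lemma~\ref{lem:separate}, $C\fA_kD=C'\fA_k$. Take leading terms in the two
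operator identities and eliminate $\lead(C)^{-1}\lead(C')$. We find that $\lead(D)$
commutes with $Z_k=\lead(\fB_k)^{-1}\lead(\fA_k)$.

\smallskip\noindent\emph{Step 2: the leading coefficient.}
The leading terms of $\fA_k$ and $\fB_k$ come from $I=\{k,\dots,N\}$ and
$I=\{k+1,\dots,N\}$, respectively. Therefore
\[
Z_k=\frac{\beta_k(x_k)}{\alpha_k(x_k)}\,
\frac{\prod_{i>k}\bigl(1-x_i/(qx_k)\bigr)}{\prod_{j<k}(1-x_k/x_j)}\,T_k
=\Omega^{-1}T_k\,\Omega,\qquad
\Omega=\prod_{j<i}(x_i/x_j;q)_\infty\prod_{l=1}^Ng_l(x_l).
\]
In particular the $Z_k$ commute. Let $\nu$ be the exponent of $\lead(D)$. Then
$\lead(D)\prod_kZ_k^{-\nu_k}$ is a rational function commuting with every $Z_k$. It
is invariant under every $T_k$, hence constant. Thus
\begin{equation}\label{eq:lead}
\lead(D)=\gamma\prod_kZ_k^{\nu_k}=\gamma\,\frac{\Omega(q^\nu x)}{\Omega(x)}\,T^\nu,
\qquad\gamma\in\mathbb C\setminus\{0\}.
\end{equation}

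\smallskip\noindent\emph{Step 3: the leading exponent.}
The first product in $\Omega$ contributes to \eqref{eq:lead} only powers of factors
$1-q^nx_i/x_j$. By Lemma~\ref{lem:separate}, each rational function
$g_k(q^{\nu_k}x)/g_k(x)$ must therefore be regular at all $x\ne0$.

If $k<N$ and $\nu_k>0$, this function is
$\prod_{n=0}^{\nu_k-1}\beta_k(q^nx)/\alpha_k(q^nx)$. At $x=a_{N-1}/q$ its
denominator vanishes. Its numerator there is a product of factors
$1-q^{n-1}a_{N-1}b_l$ with $n\ge0$ and $l<N-1$, and these are nonzero by regularity.
So there is a pole.

If $k>1$ and $\nu_k<0$, the function is
$\prod_{n=1}^{-\nu_k}\alpha_k(q^{-n}x)/\beta_k(q^{-n}x)$. At $x=q/b_1$ its
denominator vanishes. Its numerator there is a product of nonzero factors
$1-q^{n-2}a_lb_1$ with $n\ge1$ and $l>1$. Again there is a pole.

Both cases are excluded, so $\nu=(-m,0,\dots,0,n)$ with $m,n\ge0$.

\smallskip\noindent\emph{Step 4: descent.}
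By \eqref{eq:ends}, $\lead(\fD_1)=Z_N$ and $\lead(\overline{\fD}_1)=Z_1^{-1}$. Hence
$D-\gamma\,\overline{\fD}_1^{\,m}\fD_1^{\,n}$ is either zero or an eigenoperator
with a smaller leading value of $\theta\cdot\nu$. Only finitely many of the numbers
$m|\theta_1|+n\theta_N$ with $m,n\ge0$ lie below a given bound. So after finitely
many such subtractions we reach zero.
\end{proof}

\section{The limit \texorpdfstring{$q\to1$}{q to 1} and spin Whittaker functions}
\label{sec:limit}

\subsection{Definition}

Let $A_l,B_l>0$ for $1\le l<N$, and assume that
\begin{equation}\label{eq:strip}
-B_l<\operatorname{Re}X_i<A_l\qquad\text{for all }i,l.
\end{equation}
For $N=1$ set $\f_X(y)=e^{-X_1y_1}$. For $N\ge2$, $y\in\overline\cC$ and
$\tau\in[0,1]^{N-1}$, define $y'$ by
$e^{y_j'}=\tau_je^{y_j}+(1-\tau_j)e^{y_{j+1}}$, and set
\begin{multline}\label{eq:f}
\f_X(y\mid A,B)=e^{-X_Ny_N}\int_{[0,1]^{N-1}}\f_{X_1,\dots,X_{N-1}}(y'\mid A',B')\\
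\times\prod_{j=1}^{N-1}e^{B_j(y_j-y'_j)}\,
\frac{\tau_j^{B_j+X_N-1}(1-\tau_j)^{A_j-X_N-1}}{\mathrm B(B_j+X_N,A_j-X_N)}\,d\tau_j .
\end{multline}
Here $\mathrm B$ is the beta function, and $A',B'$ are formed like $a',b'$. The
function $\f_X$ is continuous on $\overline\cC$. Inhomogeneous spin Whittaker
functions were introduced in \cite{Muc25}. When all $A_l=B_l=S$ and $y\in\cC$,
changing variables from $\tau$ to $y'$ turns the kernel of \eqref{eq:f} into
\begin{equation}\label{eq:kernel}
\frac{e^{-X_N(\sum y_j-\sum y'_j)}}{w(y)}\prod_{j=1}^{N-1}
\frac{(1-e^{y'_j-y_j})^{S-X_N-1}(1-e^{y_{j+1}-y_j'})^{S+X_N-1}}{\mathrm B(S+X_N,S-X_N)}
\,\mathbf 1_{y_{j+1}<y'_j<y_j}\,dy_j'.
\end{equation}
This is the definition in \cite[\S7.3]{MP22}.

Iterating \eqref{eq:f} expresses $\f_X(y)$ as the integral of a smooth function on a
cube, entire in $(X,A,B)$, against a product of beta densities. The distribution
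$\tau^{p-1}(1-\tau)^{p'-1}/(\Gamma(p)\Gamma(p'))$ on $[0,1]$ is entire in $(p,p')$.
Hence $\f_X(y\mid A,B)/\prod_{i\le j}\Gamma(A_j+B_i)$ extends to an entire function
of $(X,A,B)$. We use this extension outside \eqref{eq:strip}.

\subsection{Convergence}

Put $q=e^{-\eps}$. We use the classical limits \cite[Ch.~1]{GR04}
\begin{equation}\label{eq:classical}
\frac1{\Gamma_q(p)}\to\frac1{\Gamma(p)},\qquad
\frac{(q^{p}v;q)_\infty}{(q^{p'}v;q)_\infty}\to(1-v)^{p'-p}\qquad(\eps\to0),
\end{equation}
which are locally uniform in $p,p'\in\mathbb C$ and $v\in[0,1)$. For real $X$ and
homogeneous parameters, the convergence below is in \cite[\S7.5]{MP22}. The beta
limit behind it is due to Barraquand and Corwin \cite{BC17}.

\begin{lemma}\label{lem:limit}
Assume \eqref{eq:strip}, and let $a_l=q^{A_l}$, $b_l=q^{B_l}$. Let
$\lambda=\lambda(\eps)\in\mathbb Z^N$ be weakly decreasing. If
$\eps\lambda\to y\in\overline\cC$, then $\F_\lambda(q^X)\to\f_X(y)$. Moreover,
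$|\F_\lambda(q^X)|\le C\,\F_\lambda(q^{\operatorname{Re}X})$, where $C$ is uniform
in $\lambda$, in small $\eps$, and in $X$ from a compact subset of \eqref{eq:strip}.
\end{lemma}

\begin{proof}
We use induction on $N$, the case $N=1$ being clear. With $x=q^{X_N}$, write
\begin{gather*}
\F_{\lambda/\mu}(x)=x^{\lambda_N}\prod_{j=1}^{N-1}b_j^{\mu_j-\lambda_j}\,
\pi_j(\lambda_j-\mu_j\mid\lambda_j-\lambda_{j+1}),\\
\pi_j(i\mid n)=\qbin ni(b_jx)^i\frac{(a_j/x;q)_i(b_jx;q)_{n-i}}{(a_jb_j;q)_n}.
\end{gather*}
Regard $\pi_j$ as a complex measure in the variable $\eps\mu_j$. It has total mass
$1$ by the $q$-Chu--Vandermonde identity, and it is positive for real $X_N$. For
$\operatorname{Re}p>0$ we have $|1-q^{p+i}|\ge1-q^{\operatorname{Re}p+i}$, so
\[
|(q^p;q)_n|\le(q^{\operatorname{Re}p};q)_n\,
\frac{\Gamma_q(\operatorname{Re}p)}{|\Gamma_q(p)|}.
\]
Thus $|\pi_j|$ is at most a constant times the probability measure associated with
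$\operatorname{Re}X_N$. This proves the stated bound.

If $y_j=y_{j+1}$, then $\pi_j$ has mass $1$, bounded variation and shrinking
support, so it converges weakly to the unit mass at $y_j$. If $y_j>y_{j+1}$, use
\[
\frac{(q^p;q)_n}{(q;q)_n}=\frac{(1-q)^{1-p}}{\Gamma_q(p)}\,
\frac{(q^{n+1};q)_\infty}{(q^{n+p};q)_\infty}
\]
and \eqref{eq:classical}. Locally uniformly in $y_j'=\eps\mu_j\in(y_{j+1},y_j)$,
\[
\frac{\pi_j}{\eps}\to
\frac{e^{(B_j+X_N)(y_j'-y_j)}(1-e^{y_j'-y_j})^{A_j-X_N-1}(1-e^{y_{j+1}-y_j'})^{B_j+X_N-1}}
{\mathrm B(B_j+X_N,A_j-X_N)\,(1-e^{y_{j+1}-y_j})^{A_j+B_j-1}}.
\]
This is the beta density from \eqref{eq:f}, written in the variable $y'_j$. For real
$X_N$ it is a probability density, so no mass escapes to the endpoints. By the
domination above, the same holds for complex $X_N$.

In all cases, then, $\pi_j$ converges weakly and with bounded variation to the
distribution of $y_j'$ in \eqref{eq:f}. By induction and compactness,
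$\F_\mu-\f_{X_1,\dots,X_{N-1}}(\eps\mu)\to0$ uniformly for bounded $\eps\mu$. So the
branching sum converges to \eqref{eq:f}.
\end{proof}

\subsection{Difference equations}

Let $\mathcal T_I$ increase $X_i$ by $1$ for each $i\in I$, and set
\[
\mathscr W_{k,r}=\sum_{|I|=r}
\frac{\prod_{i\in I}\prod_{l=1}^{k-1}(B_l+X_i)\ \prod_{j\notin I}\prod_{l=k}^{N-1}(A_l-1-X_j)}
{\prod_{i\in I,\,j\notin I}(X_i-X_j)}\ \mathcal T_I .
\]

\begin{theorem}\label{thm:C}
For all $y\in\overline\cC$ and $1\le k\le N$,
\[
\mathscr W_{k,N-k+1}\,\f_X(y\mid A,B)=e^{-y_k}\,\mathscr W_{k,N-k}\,\f_X(y\mid A,B).
\]
\end{theorem}

\begin{proof}
By analytic continuation we may assume that $A_l,B_l>2$ and that the $X_i$ are
distinct points of $(-1,1)$. Then all the shifted points satisfy \eqref{eq:strip}.
By \eqref{eq:det}, equation \eqref{eq:GEVP} also holds when $\lambda$ has negative
parts. For both values of $r$, the coefficients of $\eps^{-(k-1)(N-k)}\fW_{k,r}$
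converge to those of $\mathscr W_{k,r}$. Let $\eps\lambda\to y$ in \eqref{eq:GEVP}
and apply Lemma~\ref{lem:limit}.
\end{proof}

The homogeneous cases $k=1$ and $k=N$ appear in \cite[\S7.7]{MP22}. The full system
is the spin counterpart of the dual difference equations for Whittaker functions,
cf.~\cite{KL01}.

\section{Spectral decomposition of the deformed quantum Toda Hamiltonian}
\label{sec:toda}

In this section $A_l=B_l=S>0$, $q=e^{-\eps}$ and $s=-q^S$. Labels $\lambda,\mu$ run
over all weakly decreasing vectors in $\mathbb Z^N$.

\subsection{Results used}

We need four known facts. The first two extend from $\Sign_N$ to all labels by
\eqref{eq:det}.

\smallskip\noindent\textbf{(F1) Torus orthogonality} \cite[Theorem~1.1]{Muc25}.
On the torus $|z_1|=\dots=|z_N|=1$ with the measure
\[
\frac1{N!}\prod_{i\ne j}\frac{(s^2;q)_\infty(z_i/z_j;q)_\infty}
{(-sz_i;q)_\infty(-s/z_i;q)_\infty}\prod_{i}\frac{dz_i}{2\pi\ii z_i},
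\]
the $\F_\lambda$ are orthogonal, with squared norms
\[
\mathsf c_\lambda=\prod_{j=1}^{N-1}
\frac{(s^2q^{\lambda_j-\lambda_{j+1}};q)_\infty}{(q^{1+\lambda_j-\lambda_{j+1}};q)_\infty}.
\]

\smallskip\noindent\textbf{(F2) Pieri rule} \cite[\S\S9.1--9.2]{MP22}.
Let $\mathbf e_i$ be the unit vectors, put $\mu_0=+\infty$ and $\mu_{N+1}=-\infty$,
and define
\begin{multline*}
(\mathfrak HG)(\mu)=-s\sum_{j=1}^{N-1}q^{\mu_j-\mu_{j+1}}\,G(\mu)\\
+\sum_{0\le k<l\le N}(1-q^{\mu_k-\mu_{k+1}})(-s)^{l-k-1}q^{\mu_{k+1}-\mu_l}
(1-s^2q^{\mu_l-\mu_{l+1}})\,G(\mu+\mathbf e_{k+1}+\dots+\mathbf e_l).
\end{multline*}
Then $\mu\mapsto\F_\mu(x)$ is an eigenfunction of $\mathfrak H$ with eigenvalue
$x_1+\dots+x_N$. For $G(\mu)=\phi(\eps\mu)$ with $\phi\in C_c^\infty(\cC)$, the
Taylor expansion computed in \cite[\S9.2]{MP22} gives
\[
(\mathfrak HG)(\mu)=N\phi(\eps\mu)+\eps\sum_i(\partial_i\phi)(\eps\mu)+O(\eps^2).
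\]
The error is uniform in $\mu$, since the coefficients of $\mathfrak H$ are
polynomials in $s$ and in the numbers $q^{\mu_j-\mu_{j+1}}\in[0,1]$.

\smallskip\noindent\textbf{(F3) Baxter kernel} \cite[\S7.7]{MP22}.
Let $0<Y<S$. For $z_1>y_1>z_2>\dots>z_N>y_N$ put
\[
K_Y(y,z)=\prod_{i=1}^Ne^{Y(y_i-z_i)}(1-e^{y_i-z_i})^{S-Y-1}
\prod_{i=1}^{N-1}(1-e^{z_{i+1}-y_i})^{S+Y-1},
\]
and put $K_Y=0$ otherwise. For real $X_i\in(-Y,S)$ and $y\in\cC$,
\begin{equation}\label{eq:baxter}
\int_\cC K_Y(y,z)\,\f_X(z)\,dz=\prod_{i=1}^N\mathrm B(X_i+Y,S-Y)\ w(y)\,\f_X(y).
\end{equation}
This is the skew Cauchy identity for spin Whittaker functions, applied once for each
$X_i$. The dual branching function of \cite{MP22} equals $K_Y(y,z)$ divided by
$w(y)\,\Gamma(S-Y)\,\mathrm B(S+Y,S-Y)^{N-1}$.

\smallskip\noindent\textbf{(F4) Toda eigenrelation} \cite[\S9.2]{MP22}.
For real $X_i\in(-S,S)$ we have $\mathscr H\f_X=-\frac12\bigl(\sum X_i^2\bigr)\f_X$
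on $\cC$.

\subsection{Isometry}

By Lemma~\ref{lem:limit}, $\f_X$ is symmetric in $X$, and
$|\f_{\ii t}|\le C(t)\f_0$ with $C(t)$ locally bounded. To pass to the limit in
(F1), we must show that no spectral mass is lost at infinity. The Pieri rule supplies
the required estimate.

\begin{proposition}\label{prop:isometry}
For $\phi\in C_c^\infty(\cC)$ we have $\int|\cU\phi|^2\,d\fM=\int_\cC|\phi|^2w\,dy$.
\end{proposition}

\begin{proof}
Put $z=q^{\ii t}$ with $t\in[-\pi/\eps,\pi/\eps]^N$. The measure in (F1) becomes
$\eps^N\fM_\eps$, where $\fM_\eps$ is given on this cube by the formula for $\fM$
with $\Gamma_q$ in place of $\Gamma$. Define
\[
\Phi_\eps(t)=\eps^N\sum_\mu\phi(\eps\mu)\,\mathsf c_\mu^{-1}\,\F_\mu(q^{\ii t}).
\]
By \eqref{eq:classical}, $\mathsf c_\mu^{-1}-w(\eps\mu)\to0$ uniformly for $\eps\mu$
in compact subsets of $\cC$. So (F1) gives
\begin{equation}\label{eq:parseval}
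\int|\Phi_\eps|^2d\fM_\eps=\eps^N\sum_\mu|\phi(\eps\mu)|^2\,\mathsf c_\mu^{-1}
\longrightarrow\int_\cC|\phi|^2w\,dy .
\end{equation}
By Lemma~\ref{lem:limit}, $\Phi_\eps\to\cU\phi$ pointwise and boundedly on compact
sets. The density of $\fM_\eps$ converges locally uniformly to that of $\fM$. It
therefore suffices to prove that
\begin{equation}\label{eq:tight}
\int\Bigl(\sum_it_i^2\Bigr)|\Phi_\eps|^2\,d\fM_\eps=O(1).
\end{equation}

From (F1), $\int\F_\lambda\overline{\Phi_\eps}\,d\fM_\eps=\overline{\phi(\eps\lambda)}$.
Combining this with (F2), we get
\[
\int\Bigl(\sum_iq^{\ii t_i}-N\Bigr)|\Phi_\eps|^2d\fM_\eps
=\eps^{N+1}\sum_\mu\mathsf c_\mu^{-1}\,\phi(\eps\mu)\sum_i\overline{\partial_i\phi(\eps\mu)}
+O(\eps^2).
\]
With $\mathbf 1=(1,\dots,1)$, the real part of the right side is
\[
\frac{\eps^N}2\sum_\mu\mathsf c_\mu^{-1}
\bigl(|\phi(\eps\mu+\eps\mathbf 1)|^2-|\phi(\eps\mu)|^2\bigr)+O(\eps^2).
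\]
The sum vanishes, since $\mathsf c_{\mu+\mathbf 1}=\mathsf c_\mu$. Thus
$\int\sum_i(1-\cos\eps t_i)\,|\Phi_\eps|^2d\fM_\eps=O(\eps^2)$. The inequality
$1-\cos\theta\ge2\theta^2/\pi^2$ on $[-\pi,\pi]$ now gives \eqref{eq:tight}.
\end{proof}

\subsection{Completeness}

From now on $\cU$ denotes the isometric extension to $L^2(w\,dy)$. On
$L^2(w\,dy)\cap L^1(\f_0w\,dy)$ it is still given by the defining integral, as one
sees by approximating in both norms.

\begin{proposition}\label{prop:onto}
The range of $\cU$ is $L^2_{\rm sym}(\mathbb R^N,\fM)$.
\end{proposition}

\begin{proof}
We first extend \eqref{eq:baxter} to imaginary $X$. By \eqref{eq:kernel}, the function
\[
X\mapsto\f_X(z)\prod_{k=2}^N\mathrm B(S+X_k,S-X_k)^{k-1}
\]
is the Laplace transform of a positive measure. So is its integral against
$K_Y(y,z)\,dz$, which is finite for real $X$ near $0$. Hence that integral converges
absolutely and is holomorphic for $\operatorname{Re}X$ near $0$, and
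\eqref{eq:baxter} holds for $X=\ii t$.

Let $y^*=(-y_N,\dots,-y_1)$. The explicit kernels show that
\begin{equation}\label{eq:reverse}
w(y^*)=w(y),\qquad\f_X(y^*)=\f_{-X}(y),\qquad K_Y(z^*,y^*)=K_Y(y,z).
\end{equation}
Define $(Q_Y\phi)(z)=w(z)^{-1}\int K_Y(y,z)\phi(y)\,dy$. Identity \eqref{eq:baxter}
at $X=0$ and its image under \eqref{eq:reverse} are the two hypotheses of the Schur
test, with the positive test function $\f_0$. So $Q_Y$ is bounded on $L^2(w\,dy)$.
By \eqref{eq:baxter} it is also bounded on $L^1(\f_0w\,dy)$. For
$\phi\in C_c^\infty(\cC)$, Fubini's theorem gives
\[
\cU Q_Y\phi=m_Y\,\cU\phi,\qquad m_Y(t)=\prod_{i=1}^N\mathrm B(Y+\ii t_i,S-Y).
\]
Hence the range of $\cU$, which is closed, is invariant under multiplication by
$m_Y$. By \eqref{eq:reverse} it is closed under complex conjugation. So it is also
invariant under multiplication by $\overline{m_Y}$.

The functions $m_Y$ are continuous, symmetric and nowhere zero. They vanish at
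infinity because $Y<S$. They also separate the points of $\mathbb R^N$ modulo
permutations. Indeed, if $m_Y(t)=m_Y(t')$ for all $Y\in(0,S)$, then
$\prod\Gamma(Y+\ii t_i)$ and $\prod\Gamma(Y+\ii t_i')$ are proportional meromorphic
functions of $Y$, so they have the same poles on the imaginary axis. By the
Stone--Weierstrass theorem, the range of $\cU$ is invariant under multiplication by
every continuous symmetric function vanishing at infinity.

Now let $\Psi\in L^2_{\rm sym}(\mathbb R^N,\fM)$ be orthogonal to the range, and take
$0\ne\phi\in C_c^\infty(\cC)$. It follows that $\overline\Psi\,\cU\phi=0$ almost
everywhere. The function $\cU\phi$ is real analytic, and it is not identically zero
by Proposition~\ref{prop:isometry}. Therefore $\Psi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Unitarity follows from Propositions~\ref{prop:isometry} and~\ref{prop:onto}. Let
$\mathscr H^\dagger$ be the formal adjoint of the real differential operator
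$\mathscr H$ with respect to $w\,dy$. By (F4) and analytic continuation in $X$,
\[
\cU\mathscr H^\dagger\phi=\frac12\Bigl(\sum_it_i^2\Bigr)\cU\phi,\qquad
\phi\in C_c^\infty(\cC).
\]
Since $\cU$ is unitary, $\mathscr H^\dagger$ is symmetric on $C_c^\infty(\cC)$, and
so $\mathscr H^\dagger=\mathscr H$. Finally, $\fM$ is equivalent to Lebesgue
measure. Hence multiplication by $\frac12\sum t_i^2$ is self-adjoint with purely
absolutely continuous spectrum $[0,\infty)$.
\end{proof}

\section{Remaining questions}\label{sec:open}

\subsection{The value \texorpdfstring{$s^2=q$}{s2=q}}
The equations \eqref{eq:GEVP} hold at $s^2=q$. For $N\ge3$, however, $\rho_k$
vanishes there when $1<k<N$, and the poles used in the proof of
Theorem~\ref{thm:classification} can cancel. We have proved neither the
characterization nor the classification at this value.

\subsection{The inhomogeneous transform}
Theorem~\ref{thm:D} is proved for homogeneous parameters only. Torus orthogonality
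is available in general \cite{Muc25}, so an extension by our method would require
suitable inhomogeneous forms of (F2) and (F3).

\end{document}
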